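\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mf g}
\newcommand{\h}{\mf h}
\newcommand{\n}{\mf n}
\newcommand{\bb}{\mf b}
\newcommand{\ft}{\mf t}
\newcommand{\fl}{\mf l}
\newcommand{\fs}{\mf s}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cC}{\mathscr C}
\newcommand{\cM}{\mathscr M}
\newcommand{\cW}{\mathscr W}
\newcommand{\cR}{\mathscr R}
\newcommand{\cD}{\mathcal D}
\newcommand{\del}{\partial}
\newcommand{\hv}{h^\vee}
\newcommand{\half}{\tfrac12}
\newcommand{\vac}{|0\rangle}
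\newcommand{\tot}{\mathrm{tot}}
\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Quantum cyclotomic affine Gaudin models]{Quantum cyclotomic affine Gaudin models\\ and the anomaly at the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a simple Lie algebra and $\sigma$ an automorphism of finite order. The cyclotomic affine Gaudin model has $\g$-currents at finitely many marked points and $\g^\sigma$-currents at the origin. We construct commuting local quantum Hamiltonians for this model, as hypergeometric integrals, for every exponent. The construction applies whenever the level at the origin, shifted by half the Killing form of $\g^\sigma$, is proportional to the invariant form of $\g$. With two or more marked points in general position, this condition is necessary already for the quadratic Hamiltonians.

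For $\sigma=\mathrm{id}$ we obtain the commuting Hamiltonians conjectured by Lacroix, Vicedo and Young. For involutions we obtain infinitely many commuting integrals of motion in the perturbed coset theory $\g/\g^\sigma$ whenever $\g^\sigma$ is simple, and for two families of Grassmannians.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and overview}

Cyclotomic Gaudin models were constructed by Vicedo and Young in \cite{VY16}, using the cyclotomic coinvariants of vertex Lie algebras that they developed in \cite{VY17}. The data are a simple Lie algebra $\g$, an automorphism $\sigma$ of order $T$, and points $z_1,\dots,z_N\in\C^\times$ with disjoint orbits under the group $\Gamma$ of $T$-th roots of unity. One lesson of \cite{VY17} is that the fixed point of $\Gamma$ cannot be ignored: coinvariants behave functorially only once a module has been placed at the origin.

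Much of the interest of these models comes from field theory. When $\g$ is replaced by its affine Lie algebra, the classical cyclotomic Gaudin model becomes an integrable field theory, and the sigma models on symmetric spaces and $\Z_T$-cosets arise in this way \cite{Vic}. Such theories have infinite towers of local charges in involution \cite{LMV}. The basic question is whether these charges survive quantization. One does not expect that they always do. Sigma models on complex Grassmannians are anomalous, whereas those on symmetric spaces with simple isotropy algebra are not \cite{AFG,EKY}.

\bigskip

We answer this question for the chiral model with regular singularities. Write $\g_0=\g^\sigma$ and consider the tensor product of affine vertex algebras
\[ V=V^{\kappa_0}(\g_0)\otimes V^{k_1}(\g)\otimes\dots\otimes V^{k_N}(\g), \]
whose first factor sits at the origin. The observables form the commutant $\cW\subset V$ of the total $\g_0$-currents. Local charges are elements of the Lie algebra $\cW/\del\cW$, and a density of conformal weight $r+1$ gives a charge of \emph{spin} $r$. We say that \emph{the anomaly cancels} if
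\begin{equation}\label{anom}
\kappa_0+\half\kappa_{\g_0}=k_0\,(\cdot,\cdot)|_{\g_0}\qquad\text{for some }k_0\in\C,
\end{equation}
where $\kappa_{\g_0}$ is the Killing form of $\g_0$ and $(\cdot,\cdot)$ is the normalized invariant form of $\g$. In that case we put
\begin{equation}\label{Pdef}
K=k_0+k_1+\dots+k_N,\qquad P(z)=z^{Tk_0}\prod_{i=1}^N(z^T-z_i^T)^{k_i}.
\end{equation}
Let $h$ and $\hv$ be the Coxeter and dual Coxeter numbers of $\g$, and let $m_r$ be the number of exponents of $\g$ congruent to $r$ modulo $h$. The following summarizes Theorems \ref{thm: main} and \ref{thm: converse}.

\begin{thm*}
Suppose that the anomaly cancels and $K\notin\Q_{\le0}$. For every $r\geq1$ there are $m_r$ densities $\varsigma(z)\in\cW$ of weight $r+1$, rational in $z$, such that all the charges
\[ \int_\gamma P(z)^{-r/\hv}\varsigma(z)\,\frac{dz}z\ \in\ \cW/\del\cW \]
commute with one another. If $K$ and all the $k_i$ are irrational, these charges are conserved, and those of spin $r$ span a space of dimension $Nm_r$.

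If the anomaly does not cancel and $z_1^{2T}\neq z_2^{2T}$, then a $\sigma$-invariant conserved charge of spin one can couple the sites $z_1$ and $z_2$ only through $\g_0\otimes\g_0$.
\end{thm*}

Here `conserved' refers to Zamolodchikov's first-order condition \cite{Zam} for a natural perturbation of $\cW$; see \S\ref{sec: model}. There is no restriction on $\g$ or on $\sigma$, which may be outer. Putting nothing at the origin means taking $\kappa_0=0$, and then \eqref{anom} is a condition on the pair $(\g,\g_0)$. It holds for the symmetric spaces whose sigma models were found to be free of anomalies in \cite{AFG,EKY}. For these, with $\g\ne\mf{sl}_2$, we obtain infinitely many commuting integrals of motion of the quantum symmetric space sine-Gordon theory (Corollary \ref{cor: symm}).

\bigskip

Let us describe the method. The construction of \cite{VY16} cannot simply be repeated, because for an affine algebra it produces divergent sums. We use instead a differential vertex algebra $\cC$ attached to the Borel subalgebra $\bb$ of the twisted loop algebra. It is the `small half' of a BRST complex \cite{KW}, and it makes sense although the full complex does not. Hamiltonians will be closed local functionals in $\cC$. Passing between $\bb$ and $\g_0$ shifts the level by $\half\kappa_{\g_0}$, and this is the source of \eqref{anom}.

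We first expand around a regular constant value $\mu$ of the Cartan currents. There closed functionals can be found recursively, as in the abelianization of Drinfeld and Sokolov \cite{DS}. Their dependence on $\mu$ is governed by the equation for the twisted periods of the Weyl group \cite{Dub,FS}, which appears here much as the dynamical equations do in \cite{FMTV}. For each exponent $r$ this equation has polynomial solutions at an infinite sequence of \emph{resonant} levels, and we prove that the recursion then terminates. The resonant functionals turn out to be residues of a single density $\varsigma(z)$, which is defined at all nonzero levels.

\bigskip

Local integrals of motion for quantum affine Toda theories and for $\mf{sl}_2$ parafermions go back to Feigin and Frenkel \cite{FF96,FF99}, who introduced quantum affine Gaudin models in \cite{FF11}. The hypergeometric form of the Hamiltonians was conjectured for $T=1$ in \cite{LVY19}. It was confirmed for the cubic Hamiltonians of $\mf{sl}_M$ \cite{LVY20} and the quartic Hamiltonians of $\mf{sl}_2$ \cite{FY}; see also \cite{KLT,LM}, and \cite{Zhou} for all spins in the two-site $\mf{sl}_2$ model at levels $(1,1)$. When $T=1$ condition \eqref{anom} is empty, and our theorem gives these commuting Hamiltonians in all types and all spins. For cosets by $\g^\sigma$, conserved densities of low spin were computed in \cite{FGHM,CM}. We do not compute eigenvalues, and we do not prove that \eqref{anom} is necessary when $N=1$.

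\bigskip

The model is defined in \S\ref{sec: setup} and the algebra $\cC$ in \S\ref{sec: dg}. Resonant functionals are constructed in \S\ref{sec: res} and assembled into densities in \S\ref{sec: dens}. We deduce the main results in \S\ref{sec: main}. Six longer arguments are collected in \S\ref{sec: proofs}.

\section{Twisted loop algebras and the cyclotomic model}\label{sec: setup}

\subsection{The twisted loop algebra}\label{sec: loop}
Normalize $(\cdot,\cdot)$ so that long roots have square length $2$. Let $\omega=e^{2\pi i/T}$, let $\g_j$ be the $\omega^j$-eigenspace of $\sigma$, and write $a_j$ for the component in $\g_j$ of $a\in\g$. Fix a triangular decomposition $\g_0=\n_0^-\oplus\ft\oplus\n_0$. The centralizer $\h$ of $\ft$ is a Cartan subalgebra of $\g$, with roots $\Delta$ and Weyl group $W$. We put $\h_j=\h\cap\g_j$ and identify $\h$ and $\ft$ with their duals. Thus $\sum_{\alpha>0}\alpha\otimes\alpha$ is the scalar $\hv$ on $\h$. A point of $\ft$ is \emph{regular} if it lies on no \emph{wall} $\alpha=0$, $\alpha\in\Delta$.

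The twisted loop algebra is
\[ \bigoplus_{j\in\Z}\g_jt^j=\n_-\oplus\ft\oplus\n,\qquad \n=\n_0\oplus\bigoplus_{j>0}\g_jt^j,\qquad\bb=\ft\oplus\n, \]
with the pairing $\langle at^i,bt^j\rangle=\delta_{i+j,0}(a,b)$ and the projections $\pi_-$, $\pi_\ft$, $\pi_\n$, $\pi_\bb$. The \emph{degree} is the power of $t$. The $\ft$-weight of a vector $a$ is called its \emph{charge} and is written $\bar a\in\ft$; the word \emph{weight} is kept for conformal weight.

We use the following facts from \cite[Chapter 8]{Kac}. The twisted loop algebra is a derived affine Kac--Moody algebra modulo its centre. The subalgebra $\n$ is generated by the simple root vectors $e_\nu$, $\nu\in I$, which have charges $\alpha_\nu$ and degrees $j_\nu\ge0$. The only linear relation among the charges is $\sum_\nu a_\nu\alpha_\nu=0$, where the marks $a_\nu$ are positive. We have $T=o\sum_\nu a_\nu j_\nu$, where $o$ is the order of $\sigma$ on $\h$. Nonzero charges have multiplicity at most one in each $\g_j$. We put $I_0=\{\nu:j_\nu=0\}$.

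\subsection{The coset and its perturbation}\label{sec: model}
Let $\kappa_0$ be an invariant symmetric form on $\g_0$ and let $V$ and $\cW$ be as in the introduction. Denote the currents by $a^{(i)}$, $0\le i\le N$, and put $a^{\tot}=\sum_ia^{(i)}$ for $a\in\g_0$. We always assume that the shifted total level is nondegenerate, and write
\[ \kappa_0+\half\kappa_{\g_0}+(k_1+\dots+k_N)(\cdot,\cdot)=(\mathsf R^{-1}\cdot,\cdot),\qquad\mathsf R\in GL(\g_0). \]
The anomaly cancels exactly when $\mathsf R$ is scalar. Let $L_n$ be the modes of the Sugawara vector $\half\sum\no{(\mathsf Rx_a)^{\tot}(x^a)^{\tot}}$, where $x_a$, $x^a$ are dual bases of $\g_0$. The translation operator of the coset is $D=\del-L_{-1}$.

A \emph{lowest primary} is a vector of $V$ killed by the positive modes of the total currents and by $\n_0^-$. For $\nu\notin I_0$ the vector $E_\nu=\sum_{i\geq1}e_\nu(z_i)^{(i)}$ is a lowest primary. (If $T=1$ we first subtract a multiple of $e_\nu(1)^{\tot}$ to make it so, which is possible for $K\notin\Q$.) These vectors are the perturbing fields. A charge $H\in\cW/\del\cW$ is \emph{conserved} if for every $\nu\notin I_0$
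\begin{equation}\label{conserved}
H_{(0)}E_\nu=DB_\nu\qquad\text{for some lowest primary $B_\nu$ of charge $\alpha_\nu$.}
\end{equation}

The \emph{symbol} of a state of weight $w$ in the affine vertex algebra of a Lie algebra $\mf a$ is its component in $S^w(\mf a)$ for the PBW filtration. Total derivatives have zero symbol. The \emph{reduced symbol} of a state of $V$ is its symbol modulo the total currents; it lies in $S(\g^{\oplus N})$. The Lax matrix $\mathsf S(z)\in\g\otimes\g^{\oplus N}$ is defined by
\[ (a,\mathsf S(z))=\sum_{i=1}^N\sum_{j=1}^T\frac{z_i^jz^{T-j}}{z^T-z_i^T}\,a_j^{(i)},\qquad a\in\g. \]

\subsection{Twisted periods}
For $s\in\C$ consider the following equation for a function $a(\lambda)\in\h$ of $\lambda\in\h$:
\begin{equation}\label{KZ}
\del_\xi a=s\sum_{\alpha>0}\frac{\alpha(\xi)\,\alpha(a)}{\alpha(\lambda)}\,\alpha,\qquad\xi\in\h.
\end{equation}
It is the flat Dunkl--Cherednik connection in the reflection representation. Its solutions are gradients, homogeneous of degree $s\hv$. For $r\ge1$ let $\Per_r$ be the space of homogeneous $W$-invariant polynomials $\Phi$ of degree $r+1$ such that $\nabla\Phi$ solves \eqref{KZ} with $s=r/\hv$. We regard $\Phi$ also as an invariant polynomial on $\g$.

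\begin{prop}\label{prop: per}
We have $\dim\Per_r=m_r$.
\end{prop}
\begin{proof}
For simply-laced $\g$ this is due to M.~Feigin and Silantyev \cite{FS}. We give a uniform argument in \S\ref{pf: per}.
\end{proof}

The automorphism $\sigma$ acts on $\Per_r$. If $\Phi$ is an eigenvector, then $\nabla\Phi(\ft)\subset\h_n$ for the integers $n$ in one class modulo $T$. Such an $n>0$ is \emph{admissible} for $\Phi$ if the numerator of $n/T$ is prime to $r$. By Dirichlet's theorem there are infinitely many admissible $n$.

\section{A differential vertex algebra}\label{sec: dg}

\subsection{The differential}
Let $K(z)=\sum_mK_mz^{-m}$ be a formal series with $K_m=0$ unless $m\in T\Z_{\ge0}$, and put $K=K_0$. It defines the invariant form $\kappa(at^i,bt^j)=K_{i+j}(a,b)$ and the operator $\mathbf Ka=\pi_\n(K(t)a)$. We speak of the \emph{graded case} when $K(z)=K$.

Let $\cC$ be the vertex superalgebra freely generated by even fields $J(a)$, $a\in\bb$, of weight one and odd ghosts $c(a)$, $a\in\n$, of weight zero, with
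\[ [J(a)_\lambda J(b)]=J([a,b])+\lambda\kappa(a,b),\qquad[J(a)_\lambda c(b)]=c([a,b]),\qquad[c(a)_\lambda c(b)]=0. \]
Superscripts will denote ghost number. Put $A\circ B=\half(\no{AB}+\no{BA})$. For $a\in\n$ define the antisymmetric tensor $\delta_0(a)=\sum a'\otimes a''\in\n\otimes\n$ by $\langle\delta_0(a),f\otimes f'\rangle=\langle a,[f',f]\rangle$ for $f,f'\in\n_-$. It is a finite sum.

\begin{prop}\label{prop: d}
There is an odd derivation $d$ of $\cC$ with $d^2=0$, $dJ(\ft)=0$ and, for $a\in\n$,
\begin{equation}\label{d}
dc(a)=\half\sum c(a')c(a''),\qquad dJ(a)=\del c(\mathbf Ka)-\no{J(\bar a)c(a)}+\sum c(a')\circ J(a'').
\end{equation}
Moreover $\rho(a)=\half\sum[a',a'']+\half(\bar a,\bar a)a$, $\rho(\ft)=0$, defines a derivation of $\bb$.
\end{prop}
\begin{proof}
The computation is carried out in \S\ref{pf: d}.
\end{proof}

We extend $\rho$ to a derivation of $\cC$. All these constructions apply also to the centralizer $\fl\subset\g$ of a point of $\ft$ and to $\fs=[\fl,\fl]$, with the restricted form. We then attach $\fl$ or $\fs$ to the notation.

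\begin{lem}\label{lem: count}
Let $q>0$. Let $A$ and $B$ act on the root spaces of $\g$ by scalars $A_\alpha$ and $B_\alpha$, with $\sigma A\sigma^{-1}=\omega^qA$ and $\sigma B\sigma^{-1}=\omega^{-q}B$. Let $j$ run through $q$ consecutive integers. Then the trace of $AB$ on the part of $\bigoplus_j\g_jt^j$ of charge $\beta\ne0$ is $\frac qT\sum_{\alpha|_\ft=\beta}A_\alpha B_\alpha$.
\end{lem}
\begin{proof}
Insert the projectors $\frac1T\sum_{l=0}^{T-1}\omega^{-jl}\sigma^l$. The term $l=0$ gives the answer. If $l\ne0$ and $\sigma^lAB$ has nonzero trace, then $\sigma^l$ fixes a root with $A_\alpha\ne0$. Hence $\omega^{lq}=1$ and $\sum_j\omega^{-jl}=0$.
\end{proof}

Take $A=\ad a$ and $B=\ad b$ with $a\in\h_n$, $b\in\h_{-n}$. We find that $\delta_0(at^n)=\sum a'\otimes a''$ satisfies
\begin{equation}\label{count}
\sum_{\overline{a'}=\beta}[a',a'']=\frac nT\sum_{\alpha|_\ft=\beta}\alpha(a)\,\alpha\,t^n .
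\end{equation}
Since $\rho(e_\nu)=\half(\alpha_\nu,\alpha_\nu)e_\nu$, the derivation $\rho$ is a linear function on the affine root lattice. By \eqref{count}, it acts by $n\hv/T$ on vectors of charge zero and degree $n$.

\subsection{Local functionals and backgrounds}
For $\xi\in\ft$ write $\xi_n=J(\xi)_{(n)}$. Let $\cM\subset\cC$ be the subalgebra generated by $J(\n)$ and $c(\n)$. Then $\cC=S(\ft_{<0})\otimes\cM$, where $\ft_{<0}$ is the span of the negative modes. For $\mu\in\ft$ let $\mathrm{ev}_\mu:\cC\to\cM$ be the substitution $\xi_{-n}\mapsto\delta_{n,1}(\xi,\mu)$. It commutes with $\del$, and $d$ induces through it a differential
\[ d_\mu=d_0+\iota_\mu \]
on $\cM$. Here $d_0$ preserves weight, while $\iota_\mu$ is the odd derivation $J(a)\mapsto-(\bar a,\mu)c(a)$, $c(a)\mapsto0$, which lowers weight by one. Indeed, conjugation by the automorphism $J(\xi)\mapsto J(\xi)+(\xi,\mu)\vac$ turns $d$ into $d+\iota_\mu$. On functions of $\mu$, the operator $\xi_1$ induces
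\[ \nabla_\xi=K\del_\xi+\xi_1, \]
which therefore commutes with $d_\mu$. The space of \emph{local functionals} is
\[ L=\cM^\ft/(\del\cM^\ft+\C\vac), \]
where $\cM^\ft$ is the part of charge zero. All the operators just defined act on it.

Suppose $K\ne0$, and let $\cC^\circ\subset\cC$ be the subspace killed by all $\xi_n$ with $n>0$. Then $\cC=S(\ft_{<0})\otimes\cC^\circ$, so $\mathrm{ev}_0:\cC^\circ\to\cM$ is an isomorphism of complexes. Under it $\del$ corresponds to $Dv=\del v-K^{-1}\bar v_{-1}v$. The charge zero part of $\cC^\circ$ is a vertex algebra, and so $L$ is a differential Lie superalgebra. By the \emph{symbol} of $X\in L^0$ we mean that of a representative in $\cC^\circ$; it lies in $S(\bb)^\ft$. Applying $\mathrm{ev}_\mu$ to this representative gives
\begin{equation}\label{twist}
X(\mu)=e^{-\mu_1/K}X .
\end{equation}
If $d_0X=0$ then $d_\mu X(\mu)=0$. The weight one component of $X(\mu)$ is the part of the symbol linear in $\n$.

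\subsection{Two homotopies}
The negative modes of $J(\n)$ and $c(\n)$ span a Lie superalgebra on which $\del$ and $\iota_\mu$ act by derivations. Symmetrization identifies $\cM$ with a polynomial superalgebra, compatibly with these two operators. Let $\fl$ be the centralizer of $\mu$, and let $\pi:\cM\to\cM_\fl$ set the generators with $(\bar a,\mu)\neq0$ to zero.

\begin{lem}\label{lem: levi}
We have $\pi\iota_\mu=0$, and $\pi d_0=d_0^\fl$ on $\cM_\fl$. There is an operator $\eta$ of ghost number $-1$ and weight $1$, commuting with $\del$, such that $\iota_\mu\eta+\eta\iota_\mu=1-\pi$. For fixed $\fl$ it depends linearly on the numbers $1/\alpha(\mu)$.
\end{lem}
\begin{proof}
The bracket of $\iota_\mu$ with the derivation $c(a)\mapsto-J(a)/(\bar a,\mu)$ counts the generators outside $\fl$. Dividing by their number gives $\eta$.

For $a\in\n_\fl$ the tensor $\delta_0(a)-\delta_0^\fl(a)$ is a sum of terms $u\otimes v-v\otimes u$ with $(\bar u,\mu)=-(\bar v,\mu)\ne0$. Their contributions to \eqref{d} are multiples of $\iota_\mu(\no{J(u)c(v)})$ and $\iota_\mu(J(u)\circ J(v))$. Since $\iota_\mu$ kills $\cC_\fl$, all values of the derivation $d-d^\fl:\cC_\fl\to\cC$ are $\iota_\mu$-exact.
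\end{proof}

In particular an element of $L^0$ killed by $\iota_\mu$ lies in $L^0_\fl$. The second homotopy is an analog of Kostant's Laplacian \cite{Kos}.

\begin{lem}\label{lem: G}
In the graded case, for any $K\in\C$, let $G$ be the odd operator on $\cM$ which kills $\vac$, commutes with the currents, and obeys $[G,c(a)_{(p)}]=J(a)_{(p+1)}$. Then on $\cM^\ft$
\[ [d_\mu,G]=K\wt+\rho-\mu_1, \]
where $\wt$ is the weight operator.
\end{lem}
\begin{proof}
This is checked in \S\ref{pf: G}.
\end{proof}

\section{Closed functionals at resonant levels}\label{sec: res}

\subsection{Regular backgrounds}
From now on $K\neq0$.

\begin{prop}\label{prop: reg}
Let $\mu$ be regular and $a\in\n^\ft$. There is a unique formal sum $X[a]=\sum_{w\ge1}X_w$, with $X_w\in L^0$ of weight $w$, such that $X_1=J(a)$ and $d_\mu X[a]=0$. Each $X_{w+1}$ is obtained from $X_w$ by an operator linear in the numbers $1/\alpha(\mu)$, with coefficients polynomial in $K^{\pm1}$ and the $K_m$.
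\end{prop}
\begin{proof}
Here $\fl=\h$, and $d_0^\h$ is the derivation $J(a)\mapsto\del c(\mathbf Ka)$ of a polynomial superalgebra. As $\mathbf K$ is invertible on $\n^\ft$, the cohomology of $\cM_\h$ is concentrated in weight zero. So $L_\h$ is acyclic in weights $w\ge2$.

We must solve $\iota_\mu X_{w+1}+d_0X_w=0$. Suppose that $X_1,\dots,X_w$ have been found and that $\pi d_0X_w=0$, as is the case for $w=1$. Then $\iota_\mu d_0X_w=0$, so the solutions are $X'+Y$ with $X'=-\eta d_0X_w$ and $Y\in L_\h^0$. Again $\iota_\mu d_0X'=0$, so $d_0X'-\pi d_0X'$ is $\iota_\mu$-exact. Applying $\pi d_0$ shows that $\pi d_0X'$ is $d_0^\h$-closed. Hence exactly one $Y$ gives $\pi d_0(X'+Y)=0$, and this condition is necessary for the next step.
\end{proof}

For the rest of this subsection and in the next we are in the graded case. Fix $n>0$, write $X[a]$ for $X[at^n]$ when $a\in\h_n$, and put
\[ s=-\frac n{TK}. \]
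The restriction of \eqref{KZ} to $\lambda,\xi\in\ft$ commutes with $\sigma$, so it makes sense for functions with values in $\h_n$.

\begin{lem}\label{lem: flat}
If $a(\mu)\in\h_n$ satisfies \eqref{KZ} in the direction $\xi\in\ft$, then $\nabla_\xi X[a]=0$.
\end{lem}
\begin{proof}
The sum $\nabla_\xi X[a]$ is closed, so it suffices to compute its weight one component $K\del_\xi X_1+\xi_1X_2$. By \eqref{d}, $X_2$ equals $\half\sum(\overline{a'},\mu)^{-1}J(a')\circ J(a'')$ modulo $L^0_\h$, and $\xi_1$ kills $L_\h^0$. Now $\xi_1(J(a')\circ J(a''))=(\overline{a'},\xi)J([a',a''])$, and \eqref{count} gives the result.
\end{proof}

\subsection{Crossing the walls}
Let $\mu_0\in\ft$ have centralizer $\fl$, let $\fs=[\fl,\fl]$, and let $\beta\in\ft\cap\fs$ be regular for $\fs$. On the line $\mu=\mu_0+y\beta$ we expand in Laurent series, and say that a term of weight $w$ multiplied by $y^j$ has \emph{order} $j+w$. In
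\[ d_\mu=\iota_{\mu_0}+(d_0+y\iota_\beta) \]
the first term lowers the order by one and the second preserves it. By Lemma \ref{lem: levi}, the component of lowest order of a closed element of ghost number zero is a closed element for $\fl$. Proposition \ref{prop: reg} therefore implies the following.
\begin{equation}\label{lead}
\parbox{0.82\textwidth}{If $a=y^pv+O(y^{p+1})$ with $v\in\h_n\cap\fs$, then $X[a]$ has order at least $p+1$, and its component of order $p+1$ is $X^\fs[y^pv]$, taken at the point $y\beta$.}
\end{equation}

If $\mu_0$ is a generic point of a wall, then $\ft\cap\fs=\C\beta$. So $\sigma$ permutes the simple roots of $\fs$ transitively, and the sum of $\alpha\otimes\alpha$ over the positive roots of $\fs$ is a rational scalar $h_\fs>0$ on $\h\cap\fs$.

\begin{lem}\label{lem: wall}
Let $\mu_0$ be a generic point of a wall, let $s>0$, and let $a\in\h_n[[y]]$ satisfy \eqref{KZ} along the line. Suppose that the polar part of $X[a]$ in $y$ is nonzero, of lowest order $e$. Then $s\in\Q$ and $e\le sh_\fs+1$.
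\end{lem}
\begin{proof}
We defer this to \S\ref{pf: wall}.
\end{proof}

Thus there are no poles for irrational $s$. By continuity there are none for any solution which belongs to a family of power series solutions depending continuously on $s$.

\begin{prop}\label{prop: poly}
Let $\Phi\in\Per_r$ satisfy $\nabla\Phi(\ft)\subset\h_n$, and let $s=r/\hv$. Then each component of $X[\nabla\Phi]$ is polynomial in $\mu$.
\end{prop}
\begin{proof}
\emph{Type $A$.} Let $\g=\mf{sl}_m$, so that $s=r/m\notin\Z$ and $\dim\Per_r=1$. The statement is unchanged by regrading the loop algebra, so by \cite[Theorem 8.5]{Kac} we may take $\sigma$ to be a diagram automorphism. Embed $\g$ as the middle block of $\mf{sl}_{m+2}$, extend $\sigma$, and put $\mu_0=(1,0,\dots,0,-1)$. Near $\mu_0$ consider
\[ \Psi_{s'}(\lambda_0,\dots,\lambda_{m+1})=\int\prod_{k=0}^{m+1}(u-\lambda_k)^{s'}du, \]
where the path starts and ends at $\lambda_0$ and encircles $\lambda_1,\dots,\lambda_m$. This function is holomorphic in $\lambda$ and $s'$ for $\mathrm{Re}\,s'>0$. It is translation invariant, and partial fractions give $(\lambda_j-\lambda_k)\del_j\del_k\Psi_{s'}=-s'(\del_j-\del_k)\Psi_{s'}$. So its gradient solves \eqref{KZ} for $\mf{sl}_{m+2}$. Let $a$ be the $\h_n$-component of the gradient. By the remark above $X[a]$ has no pole along any wall, so it is holomorphic near $\mu_0$.

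For $s'=s$ the path can be closed up into a small circle. Then $\Psi_s$ vanishes to order $r+1$ along $\lambda_1=\dots=\lambda_m$, with leading term proportional to $\res_{u=\infty}\prod_{k=1}^m(u-\lambda_k)^s$. This polynomial lies in $\Per_r$, and it is nonzero since $\binom s{r+1}\ne0$. By \eqref{lead}, the components of $X[\nabla\Phi]$ for $\mf{sl}_m$ are therefore Taylor components of holomorphic functions.

\emph{Other types.} It suffices to exclude a pole at a generic point of each wall. Outside type $A$ the restricted root system is reduced, so $\fs$ is a sum of copies of $\mf{sl}_2$ permuted cyclically. Along the line, \eqref{KZ} with parameter $s'$ reads $ya'=s'(A_0+yA_1+\cdots)a$, where $A_0$ is $h_\fs$ times the projection onto $\h\cap\fs$. Equivalently
\[ (j-s'A_0)a^{[j]}=s'\sum_{i<j}A_{j-i}a^{[i]},\qquad a=\sum_ja^{[j]}y^j. \]
Let $a=\nabla\Phi$ and $p=sh_\fs$. For $s'\ne s$ close to $s$ there is a unique series solution $a_{s'}$ with the same constant term as $a$. It has a limit $a_s$ as $s'\to s$. Indeed a pole could only arise at $j=p$, and its residue vanishes because $a$ is a solution. So $X[a_s]$ has no pole.

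Either $a=a_s$, or $p\in\Z$ and $a-a_s=y^pv+\cdots$ with $0\neq v\in\fs$. The product of the reflections in the roots of $\fs$ acts on both $a$ and $a_s$ by $y\mapsto-y$, and it sends $v$ to $-v$. So $p$ is odd. The loop algebra of $\fs$ is that of $\mf{sl}_2$, up to a rescaling of the form which only rescales $d$, $\rho$ and $K$. On $vt^n$ we have $-\rho_\fs/K=p$. The case of $\mf{sl}_2$ with $r=p$ now shows that $X^\fs[y^pv]$ has no pole. By \eqref{lead} the polar part of $X[a-a_s]$ has order at least $p+2$, so it vanishes by Lemma \ref{lem: wall}.
\end{proof}

\subsection{Resonant functionals and their symbols}
We return to arbitrary $K(z)$. Put $\vartheta=z\del_z$, and let $\CT$ denote the constant term in $z$. For $a\in\g$ define
\[ a(z)=\sum_j\pi_\n(a_jt^j)z^{-j},\qquad(a,S(z))=\pi_\ft(a_0)+a(z). \]
Thus $S(z)$ is the generic element of $\bb^*$, which we identify with the completion of $\ft\oplus\n_-$ in the variable $z$. Fix an eigenvector $\Phi\in\Per_r$ of $\sigma$ and put $s=r/\hv$. For admissible $n$, the \emph{resonant level} is $K=-n/(Ts)$. At this level there is a unique series $\varpi\in z^n(1+z^{-T}\C[[z^{-T}]])$ with
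\begin{equation}\label{varpi}
\vartheta\varpi=-TsK(z)\varpi .
\end{equation}

\begin{thm}\label{thm: res}
At a resonant level, for arbitrary $K_m$ with $m>0$, there is an $I_n\in L^0$ of weight $r+1$ with $d_0I_n=0$ and with symbol $\CT\big[\varpi(z)\Phi(S(z))\big]$.
\end{thm}
\begin{proof}
In the graded case the component $X_w$ of $X[\nabla\Phi]$ is a homogeneous polynomial in $\mu$ of degree $r+1-w$. So $X_{r+2}=0$, and $X_{r+1}$ is constant and $d_0$-closed. By Lemma \ref{lem: flat}, $X[\nabla\Phi]=e^{-\mu_1/K}X_{r+1}$.

In general, filter $\cM^\ft$ by degree. The associated graded complex is that of the graded case. By Lemma \ref{lem: G} its part of degree $m$ and weight $w$ is acyclic unless $m=nw/r$. So in weight $r+1$ the part of $L$ of degree less than $n$ is acyclic, and $X_{r+1}$ lifts to a closed element $I_n$. As $d_0$ preserves the degree modulo $T$, we may take all degrees in $I_n$ congruent to $n$. The symbol is computed in \S\ref{pf: symbol}.
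\end{proof}

\section{Densities and hypergeometric integrals}\label{sec: dens}

\subsection{Local series}
In this subsection $K$ and the $K_m$ are indeterminates. Let $\cR$ be the ring generated over $\C$ by $K^{\pm1}$, $K(z)^{-1}$ and the $\vartheta^pK(z)$. A series in $\cC[[z^{-1}]]$ is \emph{local} if it lies in the vertex $\cR$-algebra generated by $J(\ft)$ and the series $J(\vartheta^pa(z))$ and $c(\vartheta^pa(z))$, where $a\in\g$ and $p\geq 0$. We use the same word for images in $\cM$ or $L$, and for symbols.

\begin{lem}\label{lem: local}
The local series are the symmetrized polynomials over $\cR$ in these generators and their $\del$-derivatives. For $a$ in a basis of $\g$, these variables and the $\vartheta^pK(z)$ are algebraically independent. Local series are preserved by $d$, $\mathrm{ev}_0$, $\iota_\mu$, $\pi$, $\eta$ and the lift $\cM\to\cC^\circ$.
\end{lem}
\begin{proof}
Let $a,b$ be eigenvectors of $\sigma$ and $\ft$. The coefficient of $z^{-j}$ in $[\vartheta^pa(z),\vartheta^qb(z)]$ is $[a,b]t^j$ times a sum of $(-i)^p(i-j)^q$ over an arithmetic progression. The number of terms is $1+(j-j_a-j_b)/T$, where $j_a,j_b\in[0,T]$ are the lowest degrees in $a(z)$, $b(z)$. This number is nonnegative whenever $0\ne[a,b]t^j\in\n$. So the sum is a polynomial in $j$ of degree at most $p+q+1$, and
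\begin{equation}\label{locbr}
[\vartheta^pa(z),\vartheta^qb(z)]=f(\vartheta)\,[a,b](z),\qquad\kappa(\vartheta^pa(z),\vartheta^qb(z))=(a,b)f(\vartheta)(K(z)-K)
\end{equation}
with $\deg f\le p+q+1$. Also $\kappa(\xi,a(z))=(\xi,a)(K(z)-K)$. So the generators close under $\lambda$-brackets, and the first claim follows from the PBW theorem. The variables are linear forms in independent indeterminates, and they are linearly independent over Laurent series by a Vandermonde determinant. This gives the second claim. Finally $\mathbf Ka(z)=K(z)a(z)$, and $\delta_0(a(z))$ is a finite sum of terms $u(z)\otimes v(z)$. So $d$ preserves locality, and for the other operators this is now clear.
\end{proof}

Put $\cD=\vartheta-TsK(z)$.

\begin{lem}\label{lem: exact}
Let $Y$ be a local series in which the powers $z^{-j}$ have $j$ congruent modulo $T$ to the admissible $n$. Suppose that $\CT[\varpi Y]=0$ at every resonant level, for all $K_m$ with $m>0$. Then $Y=\cD U$ for a local series $U$.
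\end{lem}
\begin{proof}
Vary $K(z)$ by $\vartheta z^{-m}$, where $m\in T\Z_{>0}$. By \eqref{varpi}, $\varpi$ varies by $-Tsz^{-m}\varpi$. Integration by parts gives $\CT[z^{-m}\varpi Y']=0$, where
\[ Y'=TsY+\cD\sum_{p\ge0}(-\cD)^p\frac{\del Y}{\del(\vartheta^pK(z))}. \]
Thus $Y'=O(z^{-n})$ at the $n$-th resonant level. Each coefficient of $Y'$ is a Laurent polynomial in $K$ with infinitely many zeros, so $Y'=0$.
\end{proof}

Fix a regular $\mu$, put $a=\nabla\Phi(\mu)$, and let $X(z)=X[a(z)]$. The proof of Proposition \ref{prop: reg} applies within local series: after an $\cR$-linear change of the ghost variables, $d_0^\h$ is again $J\mapsto\del c$. So every $X_w(z)$ is local. Define
\[ \varsigma(z)=X_{r+1}(z). \]

\begin{prop}\label{prop: density}
Both $d_0\varsigma(z)$ and the difference between the symbol of $\varsigma(z)$ and $\Phi(S(z))$ are of the form $\cD U$ with $U$ local.
\end{prop}
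\begin{proof}
At a resonant level, $I_n(\mu)$ and $\CT[\varpi X(z)]$ are $d_\mu$-closed. By Theorem \ref{thm: res} they have the same weight one component, so they are equal. Thus $\CT[\varpi\varsigma]=I_n$ and $\CT[\varpi X_{r+2}]=0$. Now use Lemma \ref{lem: exact} and $d_0\varsigma=-\iota_\mu X_{r+2}$.
\end{proof}

\subsection{The integrals}
We now specialize to
\[ K(z)=\frac1T\,\vartheta\log P(z)=k_0+\sum_{i=1}^N\frac{k_iz^T}{z^T-z_i^T}, \]
so that $K$ has the meaning given in \eqref{Pdef}. Put $p(t)=t^T\prod_i(t^T-z_i^T)$. For $M\ge1$ the ideal $\mf i_M=p(t)^M\bb$ lies in the kernel of $\kappa$. Let $L(M)$ be defined like $L$, with $\bb/\mf i_M$ in place of $\bb$.

The annihilator $A_M\subset\bb^*$ of $\mf i_M$ consists of the series lying in $p^{-M}\n$. Hence $[A_M,A_M]\subset A_{2M}$ and $K(z)A_M\subset A_{2M}$. Dually, \eqref{d} shows that $d_\mu$ induces maps $L(2M)\to L(M)$. So $\widehat L=\varprojlim L(M)$ is a differential Lie superalgebra, and Lemma \ref{lem: levi} holds in it.

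In each $L(M)$ a local series becomes a rational function of $z$, with poles at most at $0$, the points of $\Gamma z_i$, and the zeros of $K(z)$.

\begin{lem}\label{lem: nores}
The form $P(z)^{-s}\varsigma(z)\,dz/z$ has no residue at a zero $\zeta\notin\{0\}\cup\bigcup_i\Gamma z_i$ of $K(z)$.
\end{lem}
\begin{proof}
The argument is in \S\ref{pf: nores}.
\end{proof}

By a \emph{contour} we mean a closed curve $\gamma$ in $\C^\times\setminus\bigcup_i\Gamma z_i$ whose image under $z\mapsto z^T$ has winding number zero about $0$ and each $z_i^T$, together with branches of $\log z^T$ and the $\log(z^T-z_i^T)$. Lifts of Pochhammer loops are examples. Define
\[ I_{\Phi,\gamma}=\int_\gamma P(z)^{-s}\varsigma(z)\frac{dz}z\in\widehat L^0. \]
By Lemma \ref{lem: nores} we may move $\gamma$ off the zeros of $K(z)$ in any way. So the integral is holomorphic in $k_0,\dots,k_N$ for $K\neq0$. By Proposition \ref{prop: density} it is $d_0$-closed, with symbol $\int_\gamma P^{-s}\Phi(S(z))\,dz/z$.

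\begin{prop}\label{prop: commute}
All the $I_{\Phi,\gamma}$, for all $r$, $\Phi$ and $\gamma$, commute.
\end{prop}
\begin{proof}
Let $Z$ be a bracket of two of them. It is closed, and its symbol is the Poisson bracket of two $\ft$-invariant functions. At a $\ft$-fixed point their differentials lie in the abelian algebra $(\bb/\mf i_M)^\ft$, so the symbol vanishes there. Hence $Z(\mu)$, defined by \eqref{twist}, has no component of weight one.

Fix $K$ and a regular $\mu$, and suppose $Z\neq0$. Expand $Z(\mu)$ in powers of $k_1,\dots,k_N$, and let $Y$ be a nonzero coefficient of lowest total degree. It is closed for the differential $d_\mu$ of the graded case. Let $Y_w$ be its component of lowest weight, so that $w\ge2$. By Lemma \ref{lem: levi}, $Y_w\in\widehat L_\h^0$ and $d_0^\h Y_w=0$. But now $d_0^\h$ is $J\mapsto K\del c$, which is injective on each $L^0_\h(M)$ in weights at least two. This is a contradiction.
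\end{proof}

\subsection{From the Borel subalgebra to cosets}
Let $I'\subsetneq I$. Let $\mf p=\mf m\oplus\bb=\mf k\ltimes\mf u$ be the corresponding parabolic subalgebra, with finite-dimensional Levi factor $\mf k$ and $\mf m=\mf k\cap\n_-$. Let $\mf i\subset\mf u$ be an ideal of $\mf p$ of finite codimension in the kernel of $\kappa|_{\mf p}$. Put
\[ V'=V^{\kappa-\frac12\kappa_{\mf k}}(\mf p/\mf i), \]
where $\kappa_{\mf k}$ is the Killing form of $\mf k$ pulled back to $\mf p$. Let $\cC'$ be the quotient of $\cC$ by the ideal generated by $J(\mf i)$ and $c(\mf u)$. Lowest primaries, the operator $D$ and the commutant $\cW'\subset V'$ are defined with respect to $\mf k$.

\begin{prop}\label{prop: brst}
The differential $d$ descends to $\cC'$. If $K\notin\Q$, then the following hold.
\begin{enumerate}[(a)]
\item There is a vertex algebra homomorphism $\chi$ from the commutant of the $\mf m$-currents in $V'$ to $\cC'^0$. It is induced by the PBW identification $V'/\mf m_{<0}V'\cong\cC'^0$. It maps the lowest primaries isomorphically onto $H^0(\cC'^\circ)$ and intertwines the two operators $D$.
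\item In charge zero, $H^j(\cC'^\circ)=0$ for $j>0$.
\end{enumerate}
Consequently every closed local functional of ghost number zero for $\cC'$ is $\chi(H)$ for some $H\in\cW'/\del\cW'$, which is unique in positive weight.
\end{prop}
\begin{proof}
Consider the BRST complex of $V'$ for the loop algebra of $\mf m$, with differential $Q$. We use its tensor decomposition \cite[\S4]{KW}, \cite[\S15.2]{FB}. Let $\hat J(a)$ be the current corrected by the usual ghost bilinear for $a\in\mf k$, and the uncorrected current for $a\in\mf u$. The antighosts and their images $\hat J(\mf m)$ under $Q$ generate a subcomplex with cohomology $\C$. The ghosts and $\hat J(\bb)$ generate a second subcomplex; for $a\in\mf u$ this holds because $\mf u$ is an ideal. By PBW the whole complex is the tensor product of these two.

The correction adds $\half\kappa_{\mf k}$ to the level on $\bb$, so the second factor is $\cC'$. To see that $Q=d$ we check on generators. Both kill $\hat J(\ft)$, the $c(e_\nu)$, and $\hat J(e_\nu)$ for $\nu\notin I'$. For $\nu\in I'$ we have $Q\hat J(e_\nu)=x\,\del c(e_\nu)-\no{\hat J(\alpha_\nu)c(e_\nu)}$, and $x=K$ since $Q$ preserves $\cC'^\circ$.

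Let $\chi(v)$ be the unique element of $\cC'^0$ cohomologous to $v$. Contract with the dual ghost vacuum and reduce modulo $\mf m_{<0}V'$. This kills the image of $Q$ and the negative modes of the ghost bilinears, so it gives the stated description of $\chi$. For a lowest primary we have $L_{-1}v\equiv K^{-1}\bar v_{-1}v$ modulo $\mf m_{<0}V'$, so $\chi$ commutes with $D$.

For $K\notin\Q$ the module $V'$ is a direct sum of Weyl modules over the affine algebra of $\mf k$. The BRST cohomology of the Weyl module induced from $U$ is the Fock module induced from $H^\bullet(\mf m,U)$; see \cite[\S6]{Liu}, or use the resolution in \cite[Proposition 3.4]{AF}. This proves (a). By \cite{Kos}, charge zero occurs in $H^\bullet(\mf m,U)$ only in degree zero, which is (b).

Finally, if $dX=\del A$ in charge zero, then $dA=0$. So $A=dB$, and $X-\del B$ is closed. If $\chi(H)=\del B$, then $dB=0$ and $H\in\del\cW'$.
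\end{proof}

\section{Main results}\label{sec: main}

\subsection{The Hamiltonians}

\begin{thm}\label{thm: main}
Suppose that the anomaly cancels and $K\notin\Q_{\le0}$. For each $r\geq1$ and $\Phi\in\Per_r$ there is a rational function $\varsigma_\Phi(z)$, with values in the weight $r+1$ part of $\cW$, such that the charges
\[ H_{\Phi,\gamma}=\int_\gamma P(z)^{-r/\hv}\varsigma_\Phi(z)\frac{dz}z\in\cW/\del\cW \]
depend only on the homotopy class of the contour $\gamma$ and have the following properties.
\begin{enumerate}[(a)]
\item They all commute with one another.
\item The reduced symbol of $H_{\Phi,\gamma}$ is $\int_\gamma P(z)^{-r/\hv}\Phi(\mathsf S(z))\,dz/z$.
\item If $K\notin\Q$, they are conserved.
\item If $K,k_0,\dots,k_N\notin\Q$, those of spin $r$ span a space of dimension $Nm_r$.
\end{enumerate}
\end{thm}
\begin{proof}
By linearity we may take $\Phi$ in a basis of eigenvectors of $\sigma$. Apply Proposition \ref{prop: brst} with $I'=I_0$, taking for $\mf i$ the kernel of the surjection
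\[ \mf p\longrightarrow\g_0\oplus\g^{\oplus N},\qquad a\longmapsto(a|_{t=0},a|_{t=z_1},\dots,a|_{t=z_N}). \]
Condition \eqref{anom} says precisely that $V'=V$.

The module $V$ is filtered by Weyl modules for the total currents. On the one induced from an irreducible $U$, the eigenvalues of $L_0$ are $j+C_U/2K$ with $j\in\Z_{\ge0}$. The Casimir eigenvalue $C_U$ is a positive rational number unless $U$ is trivial. Since $K\notin\Q_{\leq0}$, no negative integer occurs, and zero occurs only for the vacuum. Hence the projection
\begin{equation}\label{proj}
\cW\longrightarrow\big(V/(\g_0^{\tot})_{<0}V\big)^{\g_0}
\end{equation}
is an isomorphism. It commutes with $\del$, and in each weight its inverse depends continuously on the levels. Choose a local representative of $\varsigma(z)$ in $\cM$ and map it to $V/(\g_0^{\tot})_{<0}V$. Let $\varsigma_\Phi(z)$ be the preimage under \eqref{proj} of its invariant component.

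For $K\notin\Q$, Proposition \ref{prop: brst} shows that $\chi(H_{\Phi,\gamma})$ is the image of $I_{\Phi,\gamma}$. So (a) follows from Proposition \ref{prop: commute}, first for such $K$ and then by continuity. Part (b) holds because $S(z)$ maps to $\mathsf S(z)$ modulo the total currents.

For (c), let $\nu\notin I_0$ and $X=I_{\Phi,\gamma}$. We first apply Proposition \ref{prop: brst} with $I'=\{\nu\}$ and $\mf i=p(t)^2\mf p$. In the BRST complex $X$ is cohomologous, up to a derivative, to an element of $\cW'$, which commutes with the ghost $c(e_\nu)$. So $X_{(0)}c(e_\nu)=dB$ for some $B\in\cC'^\circ$ of charge $\alpha_\nu$. Since $dJ(e_\nu)=KDc(e_\nu)$, the vector $X_{(0)}J(e_\nu)-KDB$ is closed. No lowest vector for $\mf k$ has charge $\alpha_\nu$, so
\[ X_{(0)}J(e_\nu)=KDB. \]
This identity involves no ghosts, and it passes to the algebra $\cC'$ attached to $I_0$. There its left side is $\chi((H_{\Phi,\gamma})_{(0)}E_\nu)$, which is closed. As $D$ is injective in nonzero charge, $B$ is closed too. So $KB=\chi(B_\nu)$ for a lowest primary $B_\nu$, and \eqref{conserved} follows.

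For (d), put $w=z^T$ and $w_i=z_i^T$. Let $\nabla\Phi(\ft)\subset\h_j$ with $1\le j\le T$. Then $\varsigma_\Phi$ is $w^{-j/T}$ times a rational function of $w$. So $H_{\Phi,\gamma}$ depends only on the class of $\gamma$ in an $N$-dimensional twisted homology group of $\C\setminus\{0,w_1,\dots,w_N\}$. On the other hand, the part of the symbol of $\chi(H_{\Phi,\gamma})$ linear in $\n$ is
\[ \frac1T\sum_{i=1}^Nz_i^j\,\nabla\Phi(\mu)^{(i)}\int_\gamma w^{-sk_0-j/T}\prod_{l=1}^N(w-w_l)^{-sk_l}\frac{dw}{w-w_i}. \]
No exponent is an integer, including the one at infinity. So the $N\times N$ matrix of these integrals over the Pochhammer loops about $0$ and the $w_l$ is invertible \cite[\S2]{DM}. At a regular $\mu$ the vectors $\nabla\Phi(\mu)$, for $\Phi$ in our basis, are independent, being values of independent solutions of \eqref{KZ}. Proposition \ref{prop: per} completes the proof.
\end{proof}

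\subsection{Necessity of anomaly cancellation}
For $r=1$ the symbols in Theorem \ref{thm: main}(b) couple two sites through all of $\bigoplus_j\g_j\otimes\g_{-j}$, as the quadratic cyclotomic Gaudin Hamiltonians do. We now show that when \eqref{anom} fails, no choice of counterterms produces such a charge.

\begin{thm}\label{thm: converse}
Let $N\ge2$ and $z_1^{2T}\ne z_2^{2T}$. Suppose that there is a $\sigma$-invariant conserved charge of spin one whose term bilinear in the sites $1$ and $2$ does not lie in $\g_0\otimes\g_0$. Then the anomaly cancels.
\end{thm}
\begin{proof}
Necessarily $T\ge2$, and then $0<j_\nu<T$ for $\nu\notin I_0$. Write the bilinear term as $\sum(Mx_a)^{(1)}(x^a)^{(2)}$, with dual bases of $\g$. The operator $M$ commutes with $\sigma$ and $\g_0$. Let $U_\nu\subset\g_{j_\nu}$ be the irreducible $\g_0$-module generated by $e_\nu$.

We may assume that $B_\nu$ has the same $\sigma$-eigenvalue as $E_\nu$. By multiplicity one, its components at the two sites are then multiples of $e_\nu$. Take the part of \eqref{conserved} bilinear in these sites and use $\g_0$-equivariance. We obtain scalars $b_\nu,b'_\nu$ such that
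\begin{equation}\label{cross}
z_1^{j_\nu}\,[e,Mx-b_\nu\mathsf Rx_0]=z_2^{j_\nu}\big(M[e,x]-b'_\nu\mathsf R[e,x]_0\big),\qquad e\in U_\nu,\ x\in\g.
\end{equation}
Let $\widetilde M$ act on $\g_jt^j$ by $(z_2/z_1)^jM$, and put $q=(z_2/z_1)^T$. Then $\widetilde M$ is a scalar $\lambda_\nu$ on $U_\nu t^{j_\nu}$ and a scalar $\lambda'_\nu$ on the dual module in degree $-j_\nu$. By \eqref{cross}, $\widetilde M$ commutes with the action of $U_\nu t^{j_\nu}$ as long as the degrees stay strictly between $0$ and $T$.

Let $e\in U_\nu$ have charge $\beta$. In \eqref{cross} take first $x\in\ft$, and then $x$ dual to $e$. With $M^*$ denoting the adjoint of $M$ on $\ft$, this gives
\[ (M^*-b_\nu\mathsf R)\beta=\lambda_\nu\beta,\qquad(M-b'_\nu\mathsf R)\beta=\lambda'_\nu\beta, \]
and hence
\begin{equation}\label{cross2}
(M^*-M-\lambda_\nu+\lambda'_\nu)\beta=(b_\nu-b'_\nu)\mathsf R\beta\qquad\text{for every charge $\beta$ of $U_\nu$.}
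\end{equation}
It suffices to show that $\mathsf R$ is scalar on $\ft$, because an invariant form on $\g_0$ is determined by its restriction to $\ft$.

Suppose first that all the $\lambda_\nu$ equal $\lambda$. The $U_\nu t^{j_\nu}$ generate the part of positive degree, so $\widetilde M=\lambda$ in degrees $1,\dots,T-1$. Thus $\lambda\ne0$ by hypothesis, and $\lambda'_\nu=\lambda/q$. Every $\alpha_{\nu'}$ with $\nu'\in I$ lies in the span of the charges of some $U_\nu$. By \eqref{cross2} it is an eigenvector of
\[ \mathsf R^{-1}\big(M^*-M-\lambda(1-q^{-1})\big). \]
The only relation among the $\alpha_{\nu'}$ involves all of them, so this operator is a scalar $b$. Taking symmetric parts gives $b\mathsf R=-\lambda(1-q^{-1})\neq0$, as required.

Otherwise there are $\nu,\nu'\notin I_0$ with $\lambda_\nu\ne\lambda_{\nu'}$ which are joined in the Dynkin diagram by a path with interior in $I_0$. The sum of the simple roots on this path is a root, so $[U_\nu,U_{\nu'}]\ne0$. This forces $j_\nu+j_{\nu'}\ge T$. By \S\ref{sec: loop}, $\sigma$ is then inner, $I\setminus I_0=\{\nu,\nu'\}$ and $a_\nu=a_{\nu'}=1$. So $U_{\nu'}$ is dual to $U_\nu$, which gives $q\lambda'_\nu=\lambda_{\nu'}$ and $q\lambda'_{\nu'}=\lambda_\nu$. The centre of $\g_0$ is one-dimensional, so $M^*=M$. The charges of each of the two modules span $\ft$. If $\mathsf R$ were not scalar, \eqref{cross2} would give $\lambda_\nu=\lambda'_\nu$ and $\lambda_{\nu'}=\lambda'_{\nu'}$. Since $q^2\ne1$ we would have $\lambda_\nu=\lambda_{\nu'}=0$, a contradiction.
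\end{proof}

\subsection{Symmetric spaces}
Let $T=2$. The commutant of the $\g_0$-currents in $V^k(\g)$, perturbed by the $\g_1$-currents, is the symmetric space sine-Gordon theory.

\begin{cor}\label{cor: symm}
Let $T=2$, $\g\ne\mf{sl}_2$ and $k\notin\Q$. Suppose that $\kappa_{\g_0}$ is proportional to $(\cdot,\cdot)|_{\g_0}$. Then there is an integer $M$ such that the commutant of the $\g_0$-currents in $V^k(\g)$ has a nonzero conserved charge of every spin $r\equiv1\bmod M$, and these charges commute.
\end{cor}
\begin{proof}
Write $\half\kappa_{\g_0}=c\hv(\cdot,\cdot)$. Then $c$ is rational and $0<c<1$. The same is true of the ratios $h_\fs/\hv$, where $\fs$ is a simple factor of a proper Levi subalgebra of $\g$. Let $M$ be even, and divisible by $h$ and by the denominators of all these numbers. For $r\equiv1\bmod M$, let $\Phi$ span $\Per_r$.

Apply Theorem \ref{thm: main} with $N=1$, $z_1=1$, $k_1=k$ and $\kappa_0=0$, and pass to the quotient $V\to V^k(\g)$. The image of $H_{\Phi,\gamma}$ is conserved, and the value of its symbol at $x\in\g_1$ is
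\[ \half\,\Phi(x)\int_\gamma w^{(r+1)/2-rc-1}(w-1)^{-rk/\hv-r-1}\,dw. \]
For the Pochhammer loop this beta integral is nonzero, because $r$ is odd, $rc\notin\Z$ and $k\notin\Q$. It remains to show that $\Phi|_{\g_1}\ne0$.

Let $0\ne\lambda\in\h$. By \eqref{KZ}, the order of vanishing of $\nabla\Phi$ on a generic line through $\lambda$ is either zero or one of the numbers $rh_\fs/\hv$. These are not integers, so $\nabla\Phi(\lambda)\ne0$. At a fundamental coweight the gradient is proportional to that coweight, so $\Phi$ is nonzero there. Now $\mathrm{Aut}(\Delta)$ acts on $\Phi$ by a character trivial on $\pm W$. Either $\mathrm{Aut}(\Delta)=\pm W$, or $\g$ has type $D_{2m}$ and the diagram automorphisms fix a fundamental coweight. In both cases the character is trivial, and $\Phi$ is invariant under $-\sigma$. Hence at a nonzero semisimple $x\in\g_1$ the gradient of $\Phi$ is a nonzero vector of $\g_1$.
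\end{proof}

\begin{exmp}
The hypothesis holds whenever $\g_0$ is simple, for instance for $\mf{so}_n\subset\mf{sl}_n$ with $n\geq5$, for $F_4\subset E_6$ and for $\mf{so}_{16}\subset E_8$. It also holds for $\mf{so}_n\oplus\mf{so}_n\subset\mf{so}_{2n}$, $n\geq3$, and $\mf{sp}_{2n}\oplus\mf{sp}_{2n}\subset\mf{sp}_{4n}$, the two families of \cite{EKY}. It fails for $\mf{gl}_n\subset\mf{sl}_{n+1}$, $n\ge2$. There \eqref{anom} can be solved with $\kappa_0$ supported on the centre of $\g_0$, so that a single free boson at the origin cancels the anomaly; compare \cite{BR}.
\end{exmp}

\section{Proofs}\label{sec: proofs}

\subsection{Proof of Proposition \ref{prop: per}}\label{pf: per}
Let $\ell=\dim\h$, and let $\mathcal S_s$ be the $\ell$-dimensional space of solutions of \eqref{KZ} on the dominant chamber. The braid group of $W$ acts on it, with generators $T_1,\dots,T_\ell$. The form $(\cdot,\cdot)$ makes $\mathcal S_{-s}$ dual to $\mathcal S_s$. Take $s=r/\hv$.

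For the parameter $-s$, the residue along the $i$-th wall has the eigenvalue zero with multiplicity $\ell-1$, and one negative eigenvalue. So the solutions holomorphic along this wall form a hyperplane $U_i\subset\mathcal S_{-s}$. They are determined by their values on the wall. Hence they are equivariant under the reflection, and are fixed by $T_i$. An element of $\bigcap_iU_i$ extends to an entire function, homogeneous of degree $-r$, so it is zero.

Therefore the lines $U_i^\perp\subset\mathcal S_s$ are independent, and $(T_i-1)\mathcal S_s\subset U_i^\perp$. The identity $T_1\cdots T_\ell-1=\sum_i(T_i-1)T_{i+1}\cdots T_\ell$ now shows that a vector fixed by $T_1\cdots T_\ell$ is fixed by every $T_i$.

The $h$-th power of $T_1\cdots T_\ell$ is the full twist, which by homogeneity acts as $e^{2\pi is\hv}$ for a suitable orientation. By continuity in $s$, the product $T_1\cdots T_\ell$ is conjugate to $e^{2\pi is\hv/h}$ times a Coxeter element. So its fixed space has dimension $m_r$. The fixed vectors are the single-valued equivariant solutions. They are bounded near generic points of the walls, where the nonzero exponent is positive, so they are polynomial. These are exactly the gradients of the elements of $\Per_r$. \qed

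\subsection{Proof of Proposition \ref{prop: d}}\label{pf: d}
For $a\in\bb$ put $\delta(a)=\sum e\otimes\pi_\bb[f,a]$, summed over dual bases $e\in\n$, $f\in\n_-$. Write $\delta(a)=\sum a^1\otimes a^2$. Then $\delta(\ft)=0$, and $\delta(a)=\delta_0(a)-a\otimes\bar a$ for $a\in\n$. Projecting the Jacobi identity for $f,a,b$ to $\bb$ gives
\begin{equation}\label{cocycle}
\delta([a,b])=a\cdot\delta(b)-b\cdot\delta(a).
\end{equation}
Hence $\rho(a)=\half\sum[a^1,a^2]$ is a derivation. Using $\no{c(u)J(v)}-\no{J(v)c(u)}=\del c([u,v])$, we rewrite \eqref{d} as
\[ dJ(a)=\sum\no{c(a^1)J(a^2)}+\del c(\theta a),\qquad\theta a=\mathbf Ka-\rho(a)-\half(\bar a,\bar a)a. \]

We must check that $d$ respects the $\lambda$-brackets of the generators. Write $\no{cJ}$ for the map $u\otimes v\mapsto\no{c(u)J(v)}$, and put $\tau(a,b)=\sum\kappa(a,b^2)b^1+\sum[[a,b^1],b^2]$. The noncommutative Wick formula and skew-symmetry give
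\begin{align*}
[J(a)_\lambda dJ(b)]&=\no{cJ}(a\cdot\delta(b))+\lambda c(\tau(a,b))+(\lambda+\del)c([a,\theta b]),\\
[dJ(a)_\lambda J(b)]&=-\no{cJ}(b\cdot\delta(a))+(\lambda+\del)c(\tau(b,a))+\lambda c([b,\theta a]).
\end{align*}
By \eqref{cocycle}, the sum equals $dJ([a,b])$ provided that for all $a,b\in\bb$
\begin{equation}\label{theta}
\theta[a,b]-[a,\theta b]=\tau(b,a).
\end{equation}
After pairing with $f\in\n_-$, the terms of \eqref{theta} involving the level read
\[ \kappa(f,[a,b])-\kappa(\pi_-[f,a],b)=\kappa(b,\pi_\bb[f,a]), \]
which is the invariance of $\kappa$. For the other terms, the antisymmetry of $\delta_0$ gives
\[ \sum[[b,a^1],a^2]=\half\Big[b,\sum[a',a'']\Big]+(\bar a,\bar a+\bar b)[b,a]=-[\rho(a),b]-\big(\half(\bar a,\bar a)+(\bar a,\bar b)\big)[a,b]. \]
This is the remaining part of the left side of \eqref{theta}.

Next write $cc$ for the map $u\otimes v\mapsto c(u)c(v)$. For $a,b\in\n$ we have
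\[ [dJ(a)_\lambda c(b)]=-\half cc(b\cdot\delta_0(a))-(\bar a,\bar b)c(a)c(b),\qquad[J(a)_\lambda dc(b)]=\half cc(a\cdot\delta_0(b)). \]
The sum is $dc([a,b])$, because \eqref{cocycle} says that
\[ \delta_0([a,b])=a\cdot\delta_0(b)-b\cdot\delta_0(a)+(\bar a,\bar b)(b\otimes a-a\otimes b). \]
The remaining brackets are immediate, so $d$ is a derivation.

Finally, $\cC$ is generated by $J(\ft)$ and the $J(e_\nu)$, $c(e_\nu)$. We have $dc(e_\nu)=0$ and $dJ(e_\nu)=K\del c(e_\nu)-\no{J(\alpha_\nu)c(e_\nu)}$. So the derivation $d^2$ vanishes. For a reductive $\fl$ we add the central elements of $\n_\fl$ to the generators; on them $\delta=0$, and again $d^2=0$. \qed

\subsection{Proof of Lemma \ref{lem: G}}\label{pf: G}
In the graded case $c(a)\mapsto J(a)$, $J(a)\mapsto0$ defines an odd derivation $G_0$ of $\cC$, with $G_0^2=0$. Adjoin an odd current acting by this derivation. Its modes of index $0$ and $1$ act on $\cC$ as $G_0$ and $G$. The commutator formula gives
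\[ [G,Y(v,x)]=Y(Gv,x)+xY(G_0v,x). \]
The same relation holds for each of the pairs $([d,G],[d,G_0])$, $(\wt,\del)$ and $(\Omega_{(1)},\Omega_{(0)})$ in place of $(G,G_0)$. Here $\Omega=\half\sum\no{J(\xi)J(\xi)}$, summed over an orthonormal basis of $\ft$.

By \eqref{d} we have $[d,G_0]c(a)=K\del c(a)-\no{J(\bar a)c(a)}$. So $[d,G_0]=K\del-\Omega_{(0)}$ on the $c(a)$. Both sides commute with $G_0$ and kill $J(\ft)$, so they agree everywhere. It follows that $[d,G]-K\wt+\Omega_{(1)}$ is a derivation. On generators,
\[ [d,G]c(a)=\half\sum c([a',a'']),\qquad[d,G]J(a)=KJ(a)+\half\sum J([a',a'']), \]
while $\Omega_{(1)}$ acts on these by $\half(\bar a,\bar a)$ and on $J(\ft)$ by $K$. So the derivation is $\rho$.

In charge zero $\mathrm{ev}_0\,\Omega_{(1)}=0$, which gives $[d_0,G]=K\wt+\rho$. Lastly $[\iota_\mu,G]=-\mu_1$ on $\cM$, since both sides kill $\vac$ and have the same brackets with all modes. \qed

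\subsection{Proof of Lemma \ref{lem: wall}}\label{pf: wall}
We work with coefficients in $\C((y))/\C[[y]]$, allowing infinite sums of a fixed order. Let $Z$ be the component of order $e$ of the polar part. As in \eqref{lead}, it has coefficients in $L^0_\fl$ and is killed by $\mathsf d=d_0^\fl+y\iota_\beta$. By Lemma \ref{lem: flat} it is also killed by $\nabla=K\del_y+\beta_1$.

We have $\cM_\fl=\cM_\fs\otimes\cM_{\mf z}$, where $\mf z$ is the centre of $\fl$. All our operators preserve the degree $n'$ of the first factor, so we may assume that $Z\neq0$ has a definite $n'$, with $0\le n'\le n$. If $n'=0$ then $\nabla=K\del_y$, which is injective on polar parts. So $n'>0$, and $\rho_\fl=n'h_\fs/T$. On elements of $\cM_\fl^\ft$ of order $j$, Lemma \ref{lem: G} gives
\begin{equation}\label{hom}
[\mathsf d,G]+y\nabla=c_j,\qquad c_j=Kj+\frac{n'h_\fs}T=K\Big(j-\frac{n'}n\,sh_\fs\Big).
\end{equation}
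Suppose that $s\notin\Q$ or $e>sh_\fs+1$. Then $c_{e-1}$ and $c_e$ are nonzero.

Lift $Z$ to $\cM_\fl^\ft$. Then $\mathsf dZ=\del A$ and $\nabla Z=\del B$, where $A$ has order $e-1$ and $B$ has order $e-2$. As $\del$ is injective, $\mathsf dA=0$ and $\nabla A=\mathsf dB$. Put $C=(GA+yB)/c_{e-1}$. By \eqref{hom} we have $\mathsf dC=A$, and since $GB=0$,
\[ c_{e-1}\nabla C=G\mathsf dB+y\nabla B+KB=(c_{e-2}+K)B=c_{e-1}B. \]
So $Z-\del C$ is killed by $\mathsf d$ and $\nabla$, and it is killed by $G$ because it has ghost number zero. By \eqref{hom} it vanishes. Thus $Z=0$ in $L_\fl$, a contradiction. \qed

\subsection{The symbol in Theorem \ref{thm: res}}\label{pf: symbol}
Let $F$ be the symbol of $I_n$, a polynomial function on $\bb^*$. The terms without derivatives in $dI_n\in\del\cC$ say that $\langle dF(S),[f,S]\rangle=0$ for $f\in\n_-$. So $F$ is invariant under the pro-unipotent group of $\n_-$. The same is true of $F'=\CT[\varpi\Phi(S)]$. Every $S$ with regular $\ft$-component $\mu$ is conjugate under this group to an $\h$-valued series $\lambda(z)=\mu+O(z^{-1})$. It is therefore enough to compare $F$ and $F'$ at such points.

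Put $Y=dF(\lambda)\in\bb^\ft$. Differentiating the invariance shows that on vectors of nonzero charge the Hessian of $F$ at $\lambda$ is $\langle A\,\cdot,\cdot\rangle$, where $A=\ad Y(\ad\lambda)^{-1}$.

Now use $\xi_1I_n=0$, writing the representative of $I_n$ in $\cC^\circ$ in the symmetrized PBW basis. The terms with one derivative contribute to the symbol of $\xi_1I_n$ only multiples of variables of nonzero charge, and these vanish at $\lambda$. The terms without derivatives give
\[ \kappa(\xi,Y)+\half\sum_{a,b}\langle\lambda,[[\xi,a],b]\rangle\frac{\del^2F}{\del a\,\del b}(\lambda)=0, \]
where $a,b$ run over a basis of $\bb$. The sum is the trace of $\pi_\n A\pi_-B$ on the part of $\n$ of nonzero charge, where $B=\ad\lambda\ad\xi$. The coefficient of $z^{-q}$ in $B$ moves $q$ consecutive degrees of each charge from $\n$ to $\n_-$. So Lemma \ref{lem: count} turns the equation into
\begin{equation}\label{oneloop}
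\CT\Big[K(z)(\xi,Y)-\frac1T\sum_{\alpha>0}\frac{\alpha(\xi)\,\alpha(Y)\,\alpha(\vartheta\lambda)}{\alpha(\lambda)}\Big]=0,\qquad\xi\in\ft.
\end{equation}

The function $F'$ also satisfies \eqref{oneloop}. Indeed we may take $Y=\varpi\nabla\Phi(\lambda)$, since negative powers of $z$ in $Y$ do not contribute. By \eqref{KZ} the left side is then
\[ \CT\big[\varpi K(z)(\xi,\nabla\Phi)-(Ts)^{-1}\varpi\,\vartheta(\xi,\nabla\Phi)\big], \]
which vanishes by \eqref{varpi} and integration by parts.

Suppose that $F-F'$ is a nonzero function of $\lambda$. Take its part of highest degree $m$, so that $m\le n$ and $m\equiv n\bmod T$. Within it, take the terms with the least number $p$ of factors from $\n^\ft$. These terms satisfy \eqref{oneloop} with $K(z)$ replaced by $K$ and $\alpha(\lambda)$ by $\alpha(\mu)$. Setting $\xi=\mu$ gives $K(r+1-p)+m\hv/T=0$, that is,
\[ n-m=\frac{n(p-1)}r. \]
As $n$ is admissible, $p=1$ or $p=r+1$. If $p=r+1$ then $m=0$, which is impossible for $p>0$. If $p=1$ then $m=n$. But the linear terms of degree $n$ in $F$ and $F'$ both equal $\nabla\Phi(\mu)t^n$. Hence $F=F'$. \qed

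\subsection{Proof of Lemma \ref{lem: nores}}\label{pf: nores}
By Lemma \ref{lem: local} the local series in $L$ form a module $\cR\otimes\mathcal L$. Here $\mathcal L$ is the space of polynomials of charge zero in the variables $\vartheta^p\del^qJ(a(z))$ and $\vartheta^p\del^qc(a(z))$, modulo $\del$ and constants. Extend the coefficients to meromorphic germs at $\zeta$, and define
\[ \mathrm{Res}(f\otimes Y)=\res_{z=\zeta}f(z)\,e^{\log(z/\zeta)\vartheta}Y\,\frac{dz}z\in\mathcal L. \]
Evaluating this at $\zeta$ gives the actual residue in each $L(M)$. The map $\mathrm{Res}$ kills total $\vartheta$-derivatives. The operator $d_0$ commutes with the total derivative and has coefficients holomorphic at $\zeta$. So $\mathrm{Res}$ intertwines $d_0$ with its value $d_\zeta$ at $\zeta$. By Proposition \ref{prop: density}, $\mathrm{Res}(P^{-s}\varsigma)$ is killed by $d_\zeta$. We show that $d_\zeta$ is injective on $\mathcal L^0$.

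Give each variable above the \emph{size} $p+1$, and give $J(\ft)$ size one. By \eqref{locbr}, reordering a product does not increase its size, and the terms containing a level have strictly smaller size. By \eqref{d}, $d_\zeta$ raises size by at most one, and its top part $\bar d$ is the same as for $K(z)=0$. For $K(z)=0$ the operator $G$ preserves local series and does not raise size. Let $\bar G$ be its top part. Lemma \ref{lem: G} gives
\[ [\bar d,\bar G]=\rho=-\frac{\hv}T\,\vartheta. \]

Let $Y$ be a polynomial of ghost number zero with $\bar dY=\del A$. Then $\bar dA=0$, so $\rho A=\bar d\bar GA$. Thus $\rho Y-\del\bar GA$ is $\bar d$-closed and has ghost number zero. It is therefore killed by $\rho$, and so it vanishes. Hence $\vartheta Y$ is a $\del$-derivative. On polynomials with $j\geq1$ factors, $\del$ and $\vartheta$ act as multiplication by $x_1+\dots+x_j$ and $y_1+\dots+y_j$ in independent variables. So $\vartheta$ is injective modulo $\del$, and $Y=0$ in $\mathcal L$. Thus $\bar d$ is injective on $\mathcal L^0$, and so is $d_\zeta$. \qed

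\end{document}
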